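# DEPTH WEIGHTED SCATTER ESTIMATORS: ASYMPTOTIC NORMALITY BY AVERAGING

Claude

*Autonomous unpublished manuscript*

A short proof is given of the asymptotic normality of depth weighted scatter estimators, a theorem of Zuo and Cui (2005). It rests on one elementary lemma: a sample average of asymptotically linear statistics is asymptotically linear if the statistics have an integrable bound. The lemma is proved by a second moment calculation and replaces the tightness of the depth process. For general depth functions no empirical process theory is then needed, and the Donsker condition and two integrability conditions of the original theorem can be deleted. The projection depth weighted estimators, including the Stahel–Donoho estimator, are treated in full, with the expansion of the sample depth derived from a single identity.

**1. Introduction.** A depth weighted scatter estimator is a covariance matrix in which each observation is weighted according to its depth in the sample. The best known example is due to Stahel (1981) and Donoho (1982). It was shown to be $\sqrt n$-consistent by Maronna and Yohai (1995). Limit laws for depth weighted *means* were obtained by Dümbgen (1992) for simplicial depth, by Massé (2004) for halfspace depth, and by Zuo, Cui and He (2004) for general and projection depth. Zuo and Cui (2005), cited below as ZC, found the limit law of the *scatter* estimators. Their Theorem 2.2 covers general depth functions, and their Theorem 3.2 covers projection depth. The aim of this paper is a simpler, complete proof of both.

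The difficulty is that the sample depth is evaluated at the very observations that define it. ZC handle this through asymptotic tightness of the depth process on growing sets, which they obtain from a Donsker assumption. Their argument also uses a preliminary $\sqrt n$-consistency proof and the location expansion of Zuo, Cui and He (2004). For projection depth it takes two further lemmas from that paper and from Zuo (2003).

Here we do not study the depth process as a process. Once the linear approximation of each weight is inserted, the troublesome term is a double sum over the sample. Its off-diagonal terms are orthogonal after centering, so it is negligible. This one calculation serves for location, scatter and both denominators, and no preliminary rate is needed. The general theorem thus uses nothing deeper than the classical central limit theorem (CLT). For projection depth we also use the textbook equicontinuity theorem for polynomial classes, applied only to the univariate scores that are assumed to form such a class.

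Several ingredients are classical. The projection of double sums goes back to von Mises (1947) and Hoeffding (1948). Newey and McFadden [(1994), Section 8] use it, under moment conditions on the kernel, for two-step estimators. The expansion of a supremum about its maximizer follows Danskin (1966) and Shapiro (1991). Identity (13) below underlies the bounds for projection depth in Zuo (2003) and Zuo and He (2006). The use of growing sets $S_n$ and the Taylor expansion of the weights come from Zuo, Cui and He (2004) and ZC. The contribution here is Lemma 2.1, in which domination takes the place of both tightness and joint moment conditions on the kernel, and the short route it gives to the two theorems.

Section 2 treats general depth functions and Section 3 treats projection depth. Section 4 contains concluding remarks. All proofs are given in the Appendix.

**2. General depth weighted scatter estimators.** Let $X,X_1,X_2,\ldots$ be independent with law $F$ on $\mathbb R^d$. Let $F_n$ be the empirical law and $\nu_n=\sqrt n(F_n-F)$. We write $Gf=\int f\,dG$, and $\|\cdot\|_2$ for the norm of $L^2(F)$. Outer probability is understood for nonmeasurable suprema.

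Let $D(x,G)\in[0,1]$ be a depth function, Borel in $x$, and let $w_1,w_2$ be weight functions with derivatives $w_i^{(1)}$. Define

$$
L_i(G)=\frac{\int x\,w_i(D(x,G))\,dG(x)}{\int w_i(D(x,G))\,dG(x)},\qquad L=L_1,
$$

$$
S(G)=\frac{\int (x-L(G))(x-L(G))'\,w_2(D(x,G))\,dG(x)}{\int w_2(D(x,G))\,dG(x)}. \tag{1}
$$

We abbreviate

$$
D=D(\cdot,F),\qquad \hat D=D(\cdot,F_n),\qquad H_n=\sqrt n(\hat D-D),\qquad D_r=\{x:D(x)\ge r\},
$$

and assume throughout that $c_i=Fw_i(D)>0$ for $i=1,2$.

*Asymptotic normality.* Consider the following conditions, for some $0\le r_0\le1$.

(A1) $\sup_x|H_n(x)|=O_p(1)$ and $\sup_{x\in D_{r_0}}\|x\|\,|H_n(x)|=O_p(1)$.

(A2) Each $w_i$ is continuously differentiable on $[0,1]$ and vanishes on $[0,\alpha r_0]$ for some $\alpha>1$. The function $w_2^{(1)}$ is Lipschitz, and $\int_{D_{r_0}}\|x\|\,|w_2^{(1)}(D(x))|\,dF(x)<\infty$.

(A3) $\int_{D_{r_0}}\|x\|^{2i}w_i(D(x))^2\,dF(x)<\infty$ for $i=1,2$.

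(A4) There are nonrandom Borel sets $S_n\subset D_{r_0}$ with $F(D_{r_0}\setminus S_n)\to0$, and a Borel function $h$ with $h(x,\cdot)\in L^2(F)$ for $x\in S_n$, such that
$$\sup_{x\in S_n}|H_n(x)-\nu_nh(x,\cdot)|=o_p(1).$$

Both $w_i(D)$ and $w_i^{(1)}(D)$ vanish off $D_{r_0}$. Without affecting (A4), we set $h(x,\cdot)=0$ for $x\notin\bigcup_nS_n$ and center $h$, so that $Fh(x,\cdot)=0$ for every $x$.

For a polynomial $p$ of degree at most $i$, put

$$
\psi_i[p](y)=p(y)w_i(D(y))+\int p(x)\,w_i^{(1)}(D(x))\,h(x,y)\,dF(x). \tag{2}
$$

We apply (2) entrywise to the vector $k_1(x)=x-L(F)$ and the matrix $k_s=k_1k_1'-S(F)$. With $\lambda=L_2(F)-L(F)$, define

$$
K_1=\psi_1[k_1]/c_1,\qquad K_s=\psi_2[k_s]/c_2,\qquad K=K_s-K_1\lambda'-\lambda K_1'. \tag{3}
$$

THEOREM 2.1. *Under* (A1)–(A4), *$K(X)$ is well defined, has mean zero and is square integrable, and*

$$
S(F_n)-S(F)=\frac1n\sum_{j=1}^nK(X_j)+o_p(n^{-1/2}). \tag{4}
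$$

*Consequently $\sqrt n\,\mathrm{vec}(S(F_n)-S(F))$ converges in law to $N_{d^2}(0,V)$, with $V=\mathrm{Cov}(\mathrm{vec}\,K(X))$.*

REMARK 2.1. Centering $h$ shifts $K$ by a constant, so (3) is the function $K-EK(X)$ of Theorem 2.2 of ZC. The hypotheses of that theorem imply ours. It assumes in addition that $w_2^{(1)}(0)=0$, that $\|x\|^i|w_i^{(1)}(D(x))|$ is integrable, that a double integral involving $h$ is finite, and that $\{h(x,\cdot):x\in S_n\}$ is a Donsker class. From the last assumption we keep only the square integrability of each member.

REMARK 2.2. Theorems 2.2 and 3.2 of ZC display the remainder as $o_p(1/n)$. This is a misprint: their proof, in its equation (18), arrives at (4), and the smaller order is false. To see this, let $F$ be uniform on $[-1,1]$ and use the projection depth based on the mean and standard deviation. Take smooth weights that vanish near $0$ and equal $1$ on $[1/4,1]$. With probability tending to one, every observation has weight $1$. Since $K(y)=y^2-1/3$, the remainder is then $-\bar X_n^2$, which has exact order $1/n$.

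Theorem 2.1 follows from the next lemma, in which the functions $Y_n$ may depend on $X_1,\ldots,X_n$ in any measurable way.

LEMMA 2.1. *Let $Y_n$ be random real functions on $\mathbb R^d$. Let $a(x,y)$ be Borel, with $a(x,\cdot)\in L^2(F)$ and $Fa(x,\cdot)=0$ for every $x$. Suppose that:*

(i) *for some nonnegative $b\in L^1(F)$ and some $M_n=O_p(1)$, with probability tending to one, $|Y_n(x)|\le M_nb(x)$ for all $x$;*

(ii) *for some nonrandom Borel sets $T_n$ with $F(T_n)\to1$,*
$$\sup_{x\in T_n}|Y_n(x)-\nu_na(x,\cdot)|=o_p(1).$$

*Then $\bar a(y)=\int a(x,y)\,dF(x)$ exists for $F$-almost all $y$, has mean zero and lies in $L^2(F)$, and*

$$
\frac1n\sum_{j=1}^nY_n(X_j)=\nu_n\bar a+o_p(1).
$$

We apply the lemma to $Y_n=\sqrt n\,p\,\{w_i(\hat D)-w_i(D)\}$. Condition (i) is the mean value theorem, and (ii) is the ordinary delta method. This linearizes every weighted moment in (1), and an exact identity then gives (4).

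**3. Projection depth weighted and Stahel–Donoho scatter estimators.** Let $\mu$ and $\sigma$ be affine equivariant univariate location and scale functionals. For a unit vector $u$, let $\mu_u,\sigma_u$ be their values at the law of $u'X$. Let $\hat\mu_u,\hat\sigma_u$ be their values at the empirical law of $u'X_1,\ldots,u'X_n$. The outlyingness $O$ and the projection depth $D$ are given by

$$
q(x,u)=\frac{u'x-\mu_u}{\sigma_u},\qquad O(x)=\sup_{\|u\|=1}q(x,u),\qquad D(x)=\frac1{1+O(x)}. \tag{5}
$$

Hats denote the sample versions. For this depth we write $PWS$ for the functional (1). The Stahel–Donoho estimator is the case $w_1=w_2$, usually with the median and the median absolute deviation as $\mu$ and $\sigma$.

*Asymptotic normality.* We use two conditions.

(C1) $\mu_u$ and $\sigma_u$ are continuous in $u$, and $\sigma_u>0$. For $x$ outside an $F$-null set $A$, the supremum in (5) is attained at exactly one direction $u(x)$.

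(C2) Uniformly in $u$,
$$\sqrt n(\hat\mu_u-\mu_u)=\nu_nf_1(\cdot,u)+o_p(1),\qquad \sqrt n(\hat\sigma_u-\sigma_u)=\nu_nf_2(\cdot,u)+o_p(1).$$
For $i=1,2$, the function $f_i$ is Borel, $Ff_i(\cdot,u)=0$, and $\sup_u|f_i(\cdot,u)|\in L^2(F)$. The graphs of the functions $f_i(\cdot,u)$ form a polynomial (Vapnik–Červonenkis) class, and $u\mapsto f_i(\cdot,u)$ is continuous into $L^2(F)$.

LEMMA 3.1. *Under* (C1) *and* (C2), *$(1+\|x\|)D(x)$ is bounded. Moreover,* (A1) *and* (A4) *hold with $r_0=0$ and*

$$
h(x,y)=\frac{f_1(y,u(x))+O(x)f_2(y,u(x))}{\sigma_{u(x)}(1+O(x))^2},\qquad x\notin A. \tag{6}
$$

THEOREM 3.1. *Assume* (C1) *and* (C2). *Let $w_1^{(1)}$ be continuous and $w_2^{(1)}$ be Lipschitz on $[0,1]$, with $w_1(0)=w_2(0)=w_2^{(1)}(0)=0$. Then, with $K$ given by* (3) *and* (6),

$$
PWS(F_n)-PWS(F)=\frac1n\sum_{j=1}^nK(X_j)+o_p(n^{-1/2}).
$$

*Consequently $\sqrt n\,\mathrm{vec}(PWS(F_n)-PWS(F))$ converges in law to $N_{d^2}(0,\mathrm{Cov}(\mathrm{vec}\,K(X)))$.*

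REMARK 3.1. This contains Theorem 3.2 of ZC. Their conditions (B1) and (B2) need not be assumed separately. Their form of (C2) has a supremum over nearby directions inside the expectation, which implies the continuity required here. Our weights are the relaxed ones that ZC mention after their Theorem 3.1, so $w_i^{(1)}(r)=O(r^i)$ is not needed. The requirement $w_i(0)=0$ is part of their (A2) and is implicit in their Theorem 3.2. Without it the sample covariance matrix would be included, with no assumption of fourth moments.

**4. Concluding remarks.** The conditions deleted from the general theorem are unnecessary for two reasons. The Donsker condition controls an error uniformly in $x$, whereas the estimator involves only an average of that error. The integrability condition on $h$ is unnecessary because a bound on $H_n(x)$ already bounds the variance of its normal limit.

As in ZC, indicator weights are not covered. We have not revisited the verification of (C1) and (C2) in particular models, or the results of ZC on influence functions, bias and breakdown.

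## APPENDIX: PROOFS

The letter $C$ denotes constants not depending on $n$, $x$ or $u$. We twice use the fact that, if $\rho_n=o_p(1)$, there are positive constants $\eta_n\to0$ with $P(|\rho_n|>\eta_n)\to0$.

PROOF OF LEMMA 2.1. We first show that the kernel inherits the bound in (i). Choose $M$ so that $P(|Y_n(x)|\le Mb(x))\ge3/4$ for all $x$ and all large $n$. Almost every $x$ lies in infinitely many $T_n$. Along those $n$, (ii) and the CLT show that $Y_n(x)$ converges in law to $N(0,\|a(x,\cdot)\|_2^2)$. This law therefore gives mass at least $3/4$ to the closed interval $[-Mb(x),Mb(x)]$. A nondegenerate normal law has mass less than $3/4$ within one standard deviation of its mean, so $\|a(x,\cdot)\|_2\le Mb(x)$. By Minkowski's inequality,

$$
\Big\|\int_B|a(x,\cdot)|\,dF(x)\Big\|_2\le M\int_Bb\,dF\qquad\text{for every Borel set }B. \tag{7}
$$

Hence $\bar a$ exists almost everywhere and lies in $L^2(F)$. It has mean zero by Fubini's theorem.

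Now let

$$
B_n=\{x\in T_n:|a(x,x)|+\|a(x,\cdot)\|_2\le n^{1/4}\}.
$$

Then $F(B_n)\to1$, so $\beta_n=\int_{B_n^c}b\,dF\to0$. Put

$$
a_n(x,y)=1_{B_n}(x)a(x,y),\qquad \bar a_n(y)=\int a_n(x,y)\,dF(x),\qquad \phi_n(x,y)=a_n(x,y)-\bar a_n(y).
$$

Since $\nu_na_n(x,\cdot)=n^{-1/2}\sum_ka_n(x,X_k)$, we have

$$
F_nY_n-\nu_n\bar a=\frac1n\sum_{j}\{Y_n(X_j)-\nu_na_n(X_j,\cdot)\}+\nu_n(\bar a_n-\bar a)+\frac1{n^{3/2}}\sum_{j,k}\phi_n(X_j,X_k). \tag{8}
$$

With probability tending to one, the first term on the right is bounded in absolute value by the supremum in (ii) plus $M_nF_n(b1_{B_n^c})$. This is $o_p(1)$, because $EF_n(b1_{B_n^c})=\beta_n$.

The second term has mean zero, and by (7) its standard deviation is at most $M\beta_n$.

For the third term, the definition of $B_n$ gives

$$
E|\phi_n(X_1,X_1)|\le2n^{1/4},\qquad E\phi_n(X_1,X_2)^2\le Ea_n(X_1,X_2)^2\le n^{1/2}.
$$

The kernel $\phi_n$ integrates to zero in each argument. The terms with $j<k$ are therefore orthogonal, and their sum has $L^2$ norm at most $n^{5/4}$. The same holds for $j>k$. The diagonal sum has $L^1$ norm at most $2n^{5/4}$. So the third term has $L^1$ norm at most $4n^{-1/4}$. $\square$

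PROOF OF THEOREM 2.1. Fix $i\in\{1,2\}$ and a polynomial $p$ of degree at most $i$. We claim that $\psi_i[p]$ lies in $L^2(F)$, has mean $F(p\,w_i(D))$, and satisfies

$$
\sqrt n\,\{F_n(p\,w_i(\hat D))-F(p\,w_i(D))\}=\nu_n\psi_i[p]+o_p(1). \tag{9}
$$

Put

$$
Y_n=\sqrt n\,p\,\{w_i(\hat D)-w_i(D)\},\qquad a(x,y)=p(x)w_i^{(1)}(D(x))h(x,y).
$$

The left side of (9) equals $\nu_n(p\,w_i(D))+F_nY_n$, and $p\,w_i(D)\in L^2(F)$ by (A3). So it suffices to check conditions (i) and (ii) of Lemma 2.1.

Off $D_{r_0}$ we have $a(x,\cdot)=0$. With probability tending to one, $\hat D\le\alpha r_0$ throughout that set by (A1), and then $Y_n=0$ there. (The set is empty if $r_0=0$.)

On $D_{r_0}$, let $N_n=\sup_{x\in D_{r_0}}(1+\|x\|)|H_n(x)|$, which is $O_p(1)$. The mean value theorem gives $|Y_n|\le CN_n$ if $i=1$. If $i=2$, the Lipschitz property of $w_2^{(1)}$ gives

$$
|Y_n|\le C(1+\|x\|)^2\{|w_2^{(1)}(D)|\,|H_n|+H_n^2\}\le C(N_n+N_n^2)\{1+\|x\|\,|w_2^{(1)}(D)|\}.
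$$

The last factor is integrable by (A2). This proves (i).

Since $w_i^{(1)}$ is bounded and uniformly continuous, (A1) and (A4) give

$$
\rho_n:=\sup_{x\in S_n}\big|\sqrt n\{w_i(\hat D(x))-w_i(D(x))\}-w_i^{(1)}(D(x))\,\nu_nh(x,\cdot)\big|=o_p(1).
$$

Choose $\eta_n\to0$ with $P(\rho_n>\eta_n)\to0$. Then (ii) holds with $T_n=\{x\in S_n:|p(x)|\le\eta_n^{-1/2}\}\cup D_{r_0}^c$. The claim follows.

Applying (9) to constants and to coordinate functions shows that $F_nw_i(\hat D)\to c_i$ and $L_2(F_n)\to L_2(F)$ in probability. Next apply it to the entries of $k_1$ and $k_s$, for which $F(k_1w_1(D))=0$ and $F(k_sw_2(D))=0$. This shows that $K_1$ and $K_s$ are centered and square integrable, and that

$$
e_n:=L(F_n)-L(F)=F_nK_1+o_p(n^{-1/2}),\qquad \frac{F_n(k_sw_2(\hat D))}{F_nw_2(\hat D)}=F_nK_s+o_p(n^{-1/2}). \tag{10}
$$

Finally, substitute $x-L(F_n)=k_1(x)-e_n$ in (1). With $\lambda_n=L_2(F_n)-L(F)$, this gives exactly

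$$
S(F_n)-S(F)=\frac{F_n(k_sw_2(\hat D))}{F_nw_2(\hat D)}-e_n\lambda_n'-\lambda_ne_n'+e_ne_n'.
$$

Since $e_n=O_p(n^{-1/2})$ and $\lambda_n\to\lambda$ in probability, (10) yields (4). The CLT gives the limit law. $\square$

PROOF OF LEMMA 3.1. We use the following standard theorem [Pollard (1984), Chapters II and VII; van der Vaart and Wellner (1996), Theorems 2.5.2 and 2.6.7]. Let $\mathcal F$ be a permissible class of functions with an envelope in $L^2(F)$, whose graphs form a polynomial class. Then $\sup_{f\in\mathcal F}|\nu_nf|=O_p(1)$, and for every sequence $\eta_n\to0$,

$$
\sup\{|\nu_n(f-g)|:f,g\in\mathcal F,\ \|f-g\|_2\le\eta_n\}=o_p(1).
$$

Permissibility is a measurability condition. It holds for jointly Borel families indexed by the unit sphere, such as those in (C2).

Put

$$
\xi_{1n}(u)=\sqrt n(\hat\mu_u-\mu_u)/\hat\sigma_u,\qquad \xi_{2n}(u)=\sqrt n(\hat\sigma_u-\sigma_u)/\hat\sigma_u.
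$$

On the compact sphere, $\sigma_u$ is bounded away from zero, and both $\sigma_u$ and $u\mapsto f_i(\cdot,u)\in L^2(F)$ are uniformly continuous. So (C2) and the cited theorem show that $\inf_u\hat\sigma_u>0$ with probability tending to one, and that for every sequence $\delta_n\to0$,

$$
\sup_u|\xi_{in}(u)|=O_p(1),\qquad \sup_{\|u-v\|\le\delta_n}|\xi_{in}(u)-\nu_nf_i(\cdot,v)/\sigma_v|=o_p(1). \tag{11}
$$

By equivariance $q(x,-u)=-q(x,u)$, so $|q|\le O$. Taking $u=x/\|x\|$ gives $\|x\|\le\max_u|\mu_u|+O(x)\max_u\sigma_u$. Hence

$$
D\le1,\qquad D|q|\le DO\le1,\qquad (1+\|x\|)D(x)\le C. \tag{12}
$$

Direct subtraction gives

$$
\sqrt n\{q(x,u)-\hat q(x,u)\}=\xi_{1n}(u)+q(x,u)\xi_{2n}(u). \tag{13}
$$

Let $Z_n(x,u)$ be $D(x)$ times this quantity. By (11) and (12), $\zeta_n=\sup_{x,u}|Z_n(x,u)|=O_p(1)$. Since $O-\hat O=\inf_u(O-\hat q)$,

$$
R_n(x):=\sqrt nD(x)\{O(x)-\hat O(x)\}=\inf_u\big[\sqrt nD(x)\{O(x)-q(x,u)\}+Z_n(x,u)\big]. \tag{14}
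$$

The first summand in the brackets has minimum zero, so $|R_n|\le\zeta_n$. Also $1+\hat O=(1+O)(1-R_n/\sqrt n)$, and therefore

$$
H_n=\frac{DR_n}{1-R_n/\sqrt n}.
$$

Together with (12), this proves (A1). It also shows that $H_n=DR_n+o_p(1)$ uniformly in $x$.

For (A4), consider the nonrandom sets of near maximizers

$$
U_n(x)=\{u:D(x)\{O(x)-q(x,u)\}\le n^{-1/4}\}.
$$

The event $2\zeta_n<n^{1/4}$ has probability tending to one. On this event the bracket in (14) exceeds $\zeta_n\ge R_n(x)$ for $u\notin U_n(x)$. Thus

$$
\inf_{u\in U_n(x)}Z_n(x,u)\le R_n(x)\le Z_n(x,u(x)),\qquad x\notin A. \tag{15}
$$

For $x\notin A$ the compact sets $U_n(x)$ decrease to $\{u(x)\}$, so $\operatorname{diam}U_n(X)\to0$ almost surely. Choose $\delta_n\to0$ such that

$$
S_n=\{x\notin A:\operatorname{diam}U_n(x)\le\delta_n\}
$$

satisfies $F(S_n)\to1$. (We take $A$ to be Borel. By continuity of $q$, the diameter is upper semicontinuous in $x$, and $u(\cdot)$ is continuous off $A$. So $S_n$ and $h$ are Borel.)

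For $x\in S_n$ and $u\in U_n(x)$, we have $\|u-u(x)\|\le\delta_n$ and $|D(x)q(x,u)-D(x)O(x)|\le n^{-1/4}$. Hence (11)–(13) give, uniformly in such $x$ and $u$,

$$
Z_n(x,u)=\frac{D(x)}{\sigma_{u(x)}}\,\nu_n\{f_1(\cdot,u(x))+O(x)f_2(\cdot,u(x))\}+o_p(1).
$$

By (15), $R_n(x)$ has the same expansion uniformly on $S_n$. Multiplying by $D(x)$ gives (A4) with the function (6). $\square$

PROOF OF THEOREM 3.1. The assumptions on the weights give $|w_i(r)|\le Cr^i$ and $|w_2^{(1)}(r)|\le Cr$. By (12), both $\|x\|^iw_i(D(x))$ and $\|x\|w_2^{(1)}(D(x))$ are bounded, so (A2) and (A3) hold with $r_0=0$. Lemma 3.1 supplies (A1) and (A4), and Theorem 2.1 applies. $\square$
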